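\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,tikz}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\tb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\rS}{\mathsf{S}}
\newcommand{\rM}{\mathsf{M}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inv}{inv}
\title{Positive puzzles for factorial Hall--Littlewood polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a cancellation-free rule for multiplying the factorial Hall--Littlewood polynomials of Nakagawa and Naruse. The structure constants, which are equivariant analogues of Hall polynomials, are written as partition functions of a two-colour lattice model with factorised weights. We deduce that they satisfy an analogue of Graham's positivity. We also show that their nonvanishing is governed by Friedland's eigenvalue problem for majorised Hermitian matrices, so that they have the saturation property.
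\end{abstract}

\maketitle

\section{Introduction}

The \emph{Littlewood--Richardson coefficients} $c^{\nu}_{\lambda,\mu}$ have two classical deformations. The first consists of the \emph{Hall polynomials}, which count subgroups of finite abelian $p$-groups and describe products of Hall--Littlewood polynomials \cite{Mac}. The second describes products of \emph{factorial Schur polynomials} \cite{MS}, in which the powers $x^m$ are replaced by $(x-a_0)\cdots(x-a_{m-1})$. It computes the equivariant cohomology of Grassmannians, and its coefficients are positive in the differences of the $a_l$, by a theorem of Graham \cite{Gr}.

The same replacement can be made in Hall--Littlewood polynomials. The result is the family of \emph{factorial Hall--Littlewood polynomials} $P_\lambda(x|a)$ of Nakagawa and Naruse \cite{NN}, which is also a limit of the inhomogeneous symmetric functions of Borodin and Petrov \cite{BP}. Following Molev and Sagan \cite{MS}, we allow one factor to carry a second sequence of parameters, and write
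\begin{equation}\label{eq:product}
P_\lambda(x_1,\dots,x_n|b)\,P_\mu(x_1,\dots,x_n|a)=\sum_\nu \cc^{\nu}_{\lambda,\mu}(a,b)\,P_\nu(x_1,\dots,x_n|a).
\end{equation}
The structure constants are $\cc^{\nu}_{\lambda,\mu}(a):=\cc^{\nu}_{\lambda,\mu}(a,a)$. Their dependence on the Hall--Littlewood parameter $t$ is left implicit.

This paper answers three questions about these coefficients. We compute them by puzzles (Theorem~\ref{thm:rule}), we show that every puzzle is positive in the manner of Graham (Theorem~\ref{thm:positive}), and we decide exactly which structure constants vanish (Theorem~\ref{thm:horn}). To our knowledge, neither the positivity nor the vanishing criterion was known beyond special values of the parameters.

\subsection{Puzzles and positivity}
Each of the two deformations has been studied extensively on its own.
\begin{itemize}
\item \emph{Factorial Schur polynomials}. The first positive rule is the puzzle rule of Knutson and Tao \cite{KT}, which Zinn-Justin \cite{ZJ09} derived from the Yang--Baxter equation; see \cite{Mo} for a tableau rule. Anderson, Richmond and Yong \cite{ARY} characterised the nonzero coefficients by the eigenvalue problem of Friedland \cite{Fr} and Fulton \cite{Fu}.
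\item \emph{Hall--Littlewood polynomials}. Hall polynomials vanish together with $c^\nu_{\lambda,\mu}$ \cite{Kl,Mac}. Positivity for $0<t<1$ follows from work of Maley \cite{Mal}, and from the gallery and alcove walk formulas of Schwer \cite{Sc} and Ram \cite{Ra}. A honeycomb formula is given in \cite{ZJ20}.
\end{itemize}
The closest earlier result is the puzzle formula of Gunna, Wheeler and Zinn-Justin \cite{GWZ} for spin Hall--Littlewood functions. It is stated for equal column parameters, and its tile weights are alternating double sums. Our puzzles share its shape: one index is fed in along the side of a rectangle, and the other is carried across the rectangle by particles of two colours. Our functions have no spin parameter, but the column parameters are arbitrary and each tile weight is a single product.

As in \cite{Sc,Ra}, we obtain positivity by working in the affine Hecke algebra, whose generators solve the constant Yang--Baxter equation. The polynomial $P_\lambda(x|b)$ is the symmetrisation of a product of factors $(x_1-b_j)\cdots(x_r-b_j)$, one for each column of $\lambda$. We let these factors act one at a time on partially symmetric polynomials. When such a factor is expanded in powers of $-b_j$, the particles that receive $-b_j$ take no part in the scattering of the others. The alternating sum can therefore be carried out separately at each site, and there it factorises.

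\subsection{Layout of the paper}
Section~\ref{sec:prelim} fixes notation and recalls the Hecke operators. Section~\ref{sec:main} defines the puzzles and states the three theorems. The product rule is proved in Section~\ref{sec:rule}, and positivity and the vanishing criterion in Section~\ref{sec:support}. One summation is deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix $n\geq1$. Partitions have $n$ parts, some of which may be zero. For $l\geq0$ we write $m_l(\lambda)$ for the number of parts equal to $l$, and $m(\lambda)=(m_0(\lambda),m_1(\lambda),\dots)$. The number of parts that are at least $l$ is $\lambda'_l$, so that $\lambda'_0=n$. For finitely supported sequences $\rho,\omega$ of non-negative integers we set
\[
|\rho|=\sum_{l\geq 0}\rho_l,\qquad \langle\rho,\omega\rangle=\sum_{l<l'}\rho_l\,\omega_{l'}.
\]
Unless stated otherwise, $t$, $a=(a_0,a_1,\dots)$ and $b=(b_0,b_1,\dots)$ are indeterminates. We put
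\[
(t)_m=\prod_{e=1}^m(1-t^e),\qquad [m]!=\frac{(t)_m}{(1-t)^m},\qquad \tb{m}{k}=\frac{(t)_m}{(t)_k(t)_{m-k}},
\]
the last being zero unless $0\leq k\leq m$.

\subsection{Factorial Hall--Littlewood polynomials}
For an interval $I\subseteq[1,n]$, define an operator on polynomials in $x_1,\dots,x_n$ by
\[
S_I f=\frac{1}{[\,|I|\,]!}\sum_{w\in \mathrm{Sym}(I)}w\Bigg(f\prod_{\substack{i,j\in I\\ i<j}}\frac{x_i-tx_j}{x_i-x_j}\Bigg),
\]
and let $S=S_{[1,n]}$. The operator $S_I$ commutes with multiplication by polynomials that are symmetric in the variables indexed by $I$. It fixes those polynomials, by \cite[III, (1.4)]{Mac}. Summing over cosets then gives $S_IS_J=S_I$ for $J\subseteq I$. By \cite[III, (2.8)]{Mac}, the elementary symmetric polynomials are
\begin{equation}\label{eq:elementary}
e_p(x_1,\dots,x_r)=\tb{r}{p}\,S_{[1,r]}(x_1\cdots x_p).
\end{equation}

\begin{dfn}
Let $(x|a)^\lambda=\prod_{i=1}^n(x_i-a_0)(x_i-a_1)\cdots(x_i-a_{\lambda_i-1})$. The \emph{factorial Hall--Littlewood polynomial} is
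\begin{equation}\label{eq:defP}
P_\lambda(x|a)=\frac{[n]!}{\prod_{l\geq0}[m_l(\lambda)]!}\;S\,(x|a)^\lambda .
\end{equation}
\end{dfn}

Up to normalisation and the signs of the parameters, this is the $P$-function of \cite{NN} for the additive formal group law. Its component of top degree in $x$ is the Hall--Littlewood polynomial $P_\lambda(x|0)$. Hence the $P_\lambda(x|a)$ form a basis of the symmetric polynomials, and \eqref{eq:product} makes sense.

\subsection{Hecke operators}
Let $s_i$ exchange $x_i$ and $x_{i+1}$, and set
\[
T_if=f+(x_{i+1}-tx_i)\,\frac{f-s_if}{x_i-x_{i+1}},\qquad 1\leq i<n.
\]
These are the Demazure--Lusztig operators \cite{Lu}, in a convenient normalisation. They satisfy
\begin{equation}\label{eq:hecke}
(T_i-1)(T_i+t)=0,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad T_ix_{i+1}T_i=tx_i .
\end{equation}
Moreover $T_i$ commutes with $T_j$ for $|i-j|>1$, and with $x_j$ for $j\neq i,i+1$. Clearly $T_if=f$ if and only if $s_if=f$. Since $(T_if-f)(x_i-tx_{i+1})/(x_i-x_{i+1})$ changes sign under $s_i$, we have
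\begin{equation}\label{eq:absorb}
S_IT_i=S_I\qquad\text{whenever } i,i+1\in I.
\end{equation}

Let $\gamma\in\mathbb{Z}_{\geq0}^n$ have weakly decreasing rearrangement $\gamma^+$. Let $w=s_{i_1}\cdots s_{i_k}$ be a reduced word for the shortest permutation with $w\gamma^+=\gamma$, and define
\[
E_\gamma=T_{i_1}^{-1}\cdots T_{i_k}^{-1}(x|a)^{\gamma^+}.
\]
These polynomials are factorial counterparts of the nonsymmetric functions of \cite{BW}.

\begin{lemma}
We have
\begin{equation}\label{eq:action}
T_iE_\gamma=\begin{cases}E_{s_i\gamma},&\gamma_i\leq\gamma_{i+1},\\ tE_{s_i\gamma}+(1-t)E_\gamma,&\gamma_i>\gamma_{i+1}.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
If $\gamma_i>\gamma_{i+1}$, then $E_{s_i\gamma}=T_i^{-1}E_\gamma$. Together with the quadratic relation, this settles both cases with $\gamma_i\neq\gamma_{i+1}$. If $\gamma_i=\gamma_{i+1}$, then $s_iw=ws_j$ for some $s_j$ fixing $\gamma^+$, and this permutation is longer than $w$. Since $T_j$ fixes $(x|a)^{\gamma^+}$, the operator $T_i$ fixes $E_\gamma$.
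\end{proof}

\section{Main Theorems}\label{sec:main}

\subsection{Factorial puzzles}
We use two kinds of tiles, all of whose labels are non-negative integers. The bottom and top edges carry pairs $(\rho,\omega)$, to be read as $\rho$ \emph{red} and $\omega$ \emph{white} particles.

In a \emph{splitting tile}, $\pi\leq\rho$ of the red particles become white:
\begin{equation}\label{eq:splittile}
\begin{tikzpicture}[baseline=(current bounding box.center)]
\draw[fill=lightgray] (0,0) rectangle (1.2,1.2);
\node[below] at (0.6,0) {$\scriptstyle(\rho,\,\omega)$};
\node[above] at (0.6,1.2) {$\scriptstyle(\rho-\pi,\,\omega+\pi)$};
\node[left] at (0,0.6) {$\scriptstyle c+\pi$};
\node[right] at (1.2,0.6) {$\scriptstyle c$};
\end{tikzpicture}
\;=\;t^{(\rho-\pi)c}\tb{\rho}{\pi}.
\end{equation}

A \emph{moving tile} has pairs on its side edges, and three internal labels $f,h,k$:
\[
\begin{tikzpicture}[baseline=(current bounding box.center)]
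\draw (0,0) rectangle (1.4,1.4);
\node at (0.7,0.7) {$\scriptstyle f,\,h,\,k$};
\node[below] at (0.7,0) {$\scriptstyle(\rho,\,\omega)$};
\node[above] at (0.7,1.4) {$\scriptstyle(\rho',\,\omega')$};
\node[left] at (0,0.7) {$\scriptstyle(d,\,u)$};
\node[right] at (1.4,0.7) {$\scriptstyle(d',\,u')$};
\end{tikzpicture}
\qquad\qquad
\begin{aligned}
&i:=\rho-d'-h\geq0,\qquad v:=u-k\geq0,\\
&f\leq d,\qquad k\leq\omega,\qquad u'=v+f+h,\\
&\rho'=i+d-f+k,\qquad \omega'=\omega-k+f+h.
\end{aligned}
\]
Its weight depends on two parameters $y,z$, and equals
\begin{equation}\label{eq:movetile}
t^{\binom{h}{2}-\omega(d+u)-kv-(d-f)u'}\;
\frac{(t)_\rho}{(t)_{d'}(t)_h(t)_i}\tb{d}{f}\tb{\omega}{k}\frac{(t)_u}{(t)_v}\;
y^h\prod_{e=0}^{i-1}\bigl(t^{e-v}y-z\bigr).
\end{equation}

The labels have the following meaning. The first side label counts red particles that step to the next column. The second counts red colours that have left their particles and are travelling to the right. Of the $\rho$ red particles, $d'$ step to the right, $h$ stay and release their colour, and $i$ are idle. Of the $d$ particles that step in, $f$ release their colour. Of the $u$ incoming colours, $k$ settle on white particles and $v$ pass through.

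\begin{dfn}
Let $\lambda,\mu,\nu$ be partitions, and choose $L\geq\lambda_1$ and $K\geq\max(\mu_1,\nu_1)$. Consider a rectangle with columns $0,1,\dots,K$ from left to right, and rows
\[
\rS_0,\ \rM_0,\ \rS_1,\ \rM_1,\ \dots,\ \rM_{L-1},\ \rS_L
\]
from bottom to top. A \emph{factorial puzzle} of type $(\lambda,\mu,\nu)$ fills the rows $\rS_j$ with splitting tiles and the rows $\rM_j$ with moving tiles, so that adjacent labels agree and:
\begin{itemize}
\item the bottom of column $l$ is labelled $(m_l(\mu),0)$;
\item the top of column $l$ is labelled $(0,m_l(\nu))$;
\item the left end of $\rS_j$ is labelled $m_j(\lambda)$;
\item all other boundary labels are zero.
\end{itemize}
Its weight $\wt$ is the product of the weights of its tiles, where the tile in row $\rM_j$ and column $l$ has $(y,z)=(a_l,b_j)$.
\end{dfn}

Increasing $K$ or $L$ only adds forced tiles of weight $1$. The row $\rM_j$ contains $\lambda'_{j+1}$ red particles.

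\begin{thm}\label{thm:rule}
The coefficients in \eqref{eq:product} are
\[
\cc^{\nu}_{\lambda,\mu}(a,b)=\prod_{l\geq0}\frac{(t)_{m_l(\nu)}}{(t)_{m_l(\mu)}}\;\sum_{\mathcal P}\wt(\mathcal P),
\]
where $\mathcal P$ runs over the factorial puzzles of type $(\lambda,\mu,\nu)$.
\end{thm}

\begin{ex}
Take $n=2$, $\lambda=\mu=(2,0)$, $\nu=(2,1)$ and $b=a$. Two puzzles have nonzero weight. We record the positions of the particles as $(\text{red}\,|\,\text{white})$, write the weight of each row below its arrow, and omit the trivial row $\rS_1$:
\begin{gather*}
(0,2\,|\,)\xrightarrow[t]{\rS_0}(0\,|\,2)\xrightarrow[1]{\rM_0}(1\,|\,2)\xrightarrow[t^{-1}(1-t)a_1]{\rM_1}(2\,|\,1)\xrightarrow[1]{\rS_2}(\,|\,1,2),\\
(0,2\,|\,)\xrightarrow[t]{\rS_0}(0\,|\,2)\xrightarrow[t^{-1}(1-t)]{\rM_0}(2\,|\,1)\xrightarrow[a_2-a_1]{\rM_1}(2\,|\,1)\xrightarrow[1]{\rS_2}(\,|\,1,2).
\end{gather*}
Thus $\cc^\nu_{\lambda,\mu}(a)=(1-t)a_1+(1-t)(a_2-a_1)=(1-t)a_2$.
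\end{ex}

\begin{ex}
For $n=3$, $\lambda=\mu=(2,1,0)$ and $\nu=(3,2,1)$ there are four puzzles, of weights $t$, $1-t$, $t$ and $1-t^2$. Their sum is the Hall--Littlewood structure constant $2+t-t^2$.
\end{ex}

\subsection{Positivity and saturation}

\begin{thm}\label{thm:positive}
At $b=a$, the weight of every factorial puzzle is a polynomial with non-negative integer coefficients in the quantities
\[
t^{\pm1},\qquad 1-t,\qquad a_l,\qquad t^{e}a_l-a_j\quad(j<l,\ |e|<n).
\]
Suppose that $0<t<1$, that $a_0\geq0$, and that for each $j$ either $a_{j+1}=a_j$ or $t^{n-1}a_{j+1}\geq a_j$. Then every puzzle has non-negative weight, and $\cc^{\nu}_{\lambda,\mu}(a)\geq0$ for all $\lambda,\mu,\nu$.
\end{thm}

\begin{remark}
The powers of $t$ in the differences cannot be dropped. For $\lambda=(1^n)$ and $\mu=\nu=(l^n)$ there is a single puzzle, and $\cc^\nu_{\lambda,\mu}(a)=\prod_{e=0}^{n-1}(t^ea_l-a_0)$. For $n\geq 2$ and $l\geq 1$ this takes both signs on increasing positive sequences $a$.
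\end{remark}

\begin{thm}\label{thm:horn}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\cc^{\nu}_{\lambda,\mu}(a)\neq0$.
\item[(ii)] $\lambda,\mu\subseteq\nu$, and $c^\nu_{\alpha,\beta}\neq0$ for some partitions $\alpha\subseteq\lambda$ and $\beta\subseteq\mu$.
\item[(iii)] $\lambda,\mu\subseteq\nu$, and there are $n\times n$ Hermitian matrices $A,B,C$ with spectra $\lambda,\mu,\nu$ such that $A+B-C$ is positive semidefinite.
\end{enumerate}
In particular, for any integer $N\geq1$, we have $\cc^{N\nu}_{N\lambda,N\mu}(a)\neq0$ if and only if $\cc^{\nu}_{\lambda,\mu}(a)\neq0$.
\end{thm}

By \cite{ARY}, condition (iii) also describes the nonzero structure constants of factorial Schur polynomials. The two families therefore have the same support.

\section{The product rule}\label{sec:rule}

We attach a polynomial to each horizontal cross-section of a puzzle, and identify the two kinds of rows with operations on these polynomials. In this section and the next, $\rho,\omega,\kappa,\pi,\sigma$ denote sequences indexed by the columns $l\geq0$.

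Let $\rho^{(1)},\dots,\rho^{(q)}$ be sequences with $\sum_c|\rho^{(c)}|=n$. Cut $[1,n]$ into consecutive intervals $I_1,\dots,I_q$ of these sizes. We say that $\gamma$ has \emph{type} $(\rho^{(1)},\dots,\rho^{(q)})$ if it takes the value $l$ exactly $\rho^{(c)}_l$ times on $I_c$, for all $c$ and $l$. For such a $\gamma$, set
\[
F(\rho^{(1)},\dots,\rho^{(q)})=S_{I_1}\cdots S_{I_q}E_\gamma .
\]
By \eqref{eq:absorb} and \eqref{eq:action}, this depends only on the type. Applying $S_{I_c\cup I_{c+1}}$ replaces the two arguments $\rho^{(c)},\rho^{(c+1)}$ by their sum.

\subsection{Splitting rows}

\begin{lemma}\label{lem:split}
Let $|\rho|=r$, $|\omega|=n-r$ and $0\leq p\leq r$. Then
\begin{equation}\label{eq:split}
\tb{r}{p}F(\rho,\omega)=\sum_{\substack{\kappa+\pi=\rho\\|\kappa|=p}}t^{\langle\kappa,\pi\rangle}\prod_l\tb{\rho_l}{\pi_l}\;F(\kappa,\pi,\omega).
\end{equation}
\end{lemma}

\begin{proof}
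For a word $\eta$, let $\inv\eta=\#\{i<j:\eta_i<\eta_j\}$. The sum of $t^{\inv\eta}$ over words with multiplicities $\rho$ is the multinomial coefficient $M(\rho)=(t)_r/\prod_l(t)_{\rho_l}$. Fix a word $\zeta$ with multiplicities $\omega$, and put $G=\sum_\eta t^{\inv\eta}E_{\eta\zeta}$.

By \eqref{eq:action}, $T_iG=G$ for $i<r$, so $G$ is symmetric in $x_1,\dots,x_r$. Hence $S_{[1,r]}G=S_{[1,p]}S_{[p+1,r]}G$. We apply $S_{[r+1,n]}$ to both sides, and on the right we group the words $\eta$ by the multiplicities $\kappa$ of their first $p$ letters. This gives
\[
M(\rho)F(\rho,\omega)=\sum_{\kappa}t^{\langle\kappa,\pi\rangle}M(\kappa)M(\pi)F(\kappa,\pi,\omega),
\]
which is \eqref{eq:split}.
\end{proof}

The coefficient in \eqref{eq:split} is the weight of the row of splitting tiles with bottom $(\rho,\omega)$, top $(\kappa,\omega+\pi)$ and left label $r-p$. Indeed, the right label of its $l$th tile is $\sum_{l'>l}\pi_{l'}$.

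\subsection{Rotation}
Let $\Omega_p=x_pT_{p-1}\cdots T_1$ and $\Omega=\Omega_n$. The relations \eqref{eq:hecke} give
\begin{equation}\label{eq:rotrel}
\Omega T_{i+1}=T_i\Omega\quad(1\leq i\leq n-2),\qquad T_p\cdots T_{n-1}\Omega=t^{n-p}\Omega_p .
\end{equation}
Define
\[
B_p=(T_p\cdots T_{n-1})(T_{p-1}\cdots T_{n-2})\cdots(T_1\cdots T_{n-p}).
\]
This is the product of the $T_i$ along a reduced word for the permutation that carries the last $p$ positions past the first $n-p$. The next identity is standard in the affine Hecke algebra.

\begin{lemma}\label{lem:translation}
We have $B_p\,\Omega^p=t^{p(n-p)+\binom p2}x_1\cdots x_p$.
\end{lemma}

\begin{proof}
By \eqref{eq:rotrel},
\[
t^{p(n-p)}\Omega_p^p=(T_p\cdots T_{n-1}\Omega)^p=B_p\Omega^p .
\]
Replacing $(n,p)$ by $(p,p-1)$ gives $t^{p-1}\Omega_{p-1}^{p-1}=T_{p-1}\cdots T_1\Omega_p^{p-1}$. Multiplying on the left by $x_p$, we find $\Omega_p^p=t^{p-1}x_p\Omega_{p-1}^{p-1}$. By induction, $\Omega_p^p=t^{\binom p2}x_1\cdots x_p$.
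\end{proof}

The parameters $a_l$ enter only through the following lemma.

\begin{lemma}\label{lem:rotation}
For every $\gamma$,
\[
\Omega E_\gamma=t^{\#\{j>1\,:\,\gamma_j\leq\gamma_1\}}\Bigl(E_{(\gamma_2,\dots,\gamma_n,\gamma_1+1)}+a_{\gamma_1}E_{(\gamma_2,\dots,\gamma_n,\gamma_1)}\Bigr).
\]
\end{lemma}

\begin{proof}
Recall that $T_i^{-1}E_\eta=E_{s_i\eta}$ whenever $\eta_i\geq\eta_{i+1}$. By the first relation in \eqref{eq:rotrel}, we may therefore assume that $\gamma_2\geq\dots\geq\gamma_n$.

Let $k$ be the number of entries greater than $\gamma_1$. By \eqref{eq:action}, $T_k\cdots T_1E_\gamma=(x|a)^{\gamma^+}$, and $\gamma^+_{k+1}=\gamma_1$. The relation $x_{i+1}T_i=tT_i^{-1}x_i$ then gives
\[
\Omega E_\gamma=t^{n-1-k}\,T_{n-1}^{-1}\cdots T_{k+1}^{-1}\,x_{k+1}(x|a)^{\gamma^+}.
\]
Now $x_{k+1}(x|a)^{\gamma^+}=(x|a)^{\delta}+a_{\gamma_1}(x|a)^{\gamma^+}$, where $\delta$ is obtained by adding $1$ to the $(k+1)$st entry of $\gamma^+$. Both $\delta$ and $\gamma^+$ are weakly decreasing, so the operators $T_i^{-1}$ simply carry the $(k+1)$st entry to the end.
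\end{proof}

\begin{lemma}\label{lem:block}
Let $\gamma$ have type $(\kappa,\pi,\omega)$, with $|\kappa|=p$ and $\gamma_1\geq\dots\geq\gamma_p$. Then
\[
x_1\cdots x_p\,E_\gamma=t^{-\langle\kappa,\pi+\omega\rangle}B_p\sum_{d+s=\kappa}G_d .
\]
Here $G_d$ is a linear combination of polynomials $E_\eta$ of type $(\pi,\omega,\sigma)$, where $\sigma_l=s_l+d_{l-1}$ and $d_{-1}=0$. The coefficients in this combination add up to
\[
\prod_l\tb{\kappa_l}{d_l}t^{\binom{s_l}2}a_l^{s_l}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rotation} $p$ times. Each of the first $p$ entries either increases by $1$, or keeps its value $l$ and contributes $a_l$. Let $d_l$ and $s_l$ count the entries of value $l$ of these two kinds. The power of $t$ has three sources.

The last $n-p$ entries of $\gamma$ contribute $t^{p(n-p)-\langle\kappa,\pi+\omega\rangle}$ in total. Those of the first $p$ entries that have not yet been rotated are at most the current one, and contribute $t^{\binom p2}$ in total. An entry that has already been rotated is counted only if it had the same value as the current one and did not increase. Summed over the choice of the $s_l$ entries that keep the value $l$, this last contribution is $t^{\binom{s_l}{2}}\tb{\kappa_l}{s_l}$. The result now follows from Lemma~\ref{lem:translation}.
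\end{proof}

\subsection{Crossing two blocks}

\begin{lemma}\label{lem:cross}
Let $\eta$ have type $(\pi,\omega,\sigma)$, with $|\sigma|=p$ and $|\omega|=n-r$. Put $D_l=\sum_{l'>l}\omega_{l'}$. Then
\begin{multline}\label{eq:cross}
S_{[1,r]}S_{[r+1,n]}B_pE_\eta=\sum_{k,g}\ \prod_l\left(t^{k_l(D_l-v_l)+(\sigma_l-g_l)(D_l-u_l)}\tb{\omega_l}{k_l}\tb{\sigma_l}{g_l}\frac{(t)_{u_{l-1}}}{(t)_{v_l}}\right)\\
\times F(\pi+\sigma-g+k,\ \omega-k+g).
\end{multline}
The sum is over non-negative sequences $k,g$ with $|k|=|g|$ such that the numbers defined by
\[
u_{-1}=0,\qquad v_l=u_{l-1}-k_l,\qquad u_l=v_l+g_l
\]
are non-negative.
\end{lemma}

\begin{proof}
Factor $B_p=B'B''$, where $B''$ carries the last $p$ positions past the $n-r$ positions before them, and $B'$ is a product of operators $T_i$ with $i<r$. By \eqref{eq:absorb} we may drop $B'$. The operator $B''$ does not touch the first $r-p$ entries of $\eta$, so we ignore those entries from now on.

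We expand $B''E_\eta$ by \eqref{eq:action}, and must add up the coefficients of the words of each type. These sums are polynomials in $t$. It is enough to compute them at $t=1/Q$ for all prime powers $Q$, and we do so using Iwahori's realisation of the Hecke algebra \cite{Iw}.

Let $V$ be a vector space over $\mathbb F_Q$ with a filtration $0=V_{-1}\subseteq V_0\subseteq V_1\subseteq\cdots$, where $\dim V_l/V_{l-1}=\omega_l+\sigma_l$. To a complete flag $U_\bullet$ attach the word $\gamma$ determined by
\[
\#\{i\leq j:\gamma_i\leq l\}=\dim (U_j\cap V_l).
\]
Replace $U_i$ by a uniformly random one of the $Q$ other subspaces of the same dimension between $U_{i-1}$ and $U_{i+1}$. This exchanges $\gamma_i$ and $\gamma_{i+1}$ with probability $1$ if $\gamma_i\leq\gamma_{i+1}$, and with probability $t$ otherwise. These are the coefficients in \eqref{eq:action}.

Start from a flag with word $\eta$, let $W=U_{n-r}$, and perform the steps prescribed by $B''$. They follow a reduced word, so the final flag is uniformly distributed among the flags in the corresponding relative position. Its member $U'$ of dimension $p$ is thus a uniformly random complement of $W$. We need the joint law of the numbers $\dim (U'\cap V_l)$.

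Choose subspaces $W^l$ and $A^l$, of dimensions $\omega_l$ and $\sigma_l$, such that $W=\bigoplus_lW^l$ and $V_l=W^{\leq l}\oplus A^{\leq l}$. Then $U'$ is the graph of a uniformly random linear map $\varphi:\bigoplus_lA^l\to W$. Let $u_l$ and $v_l$ be the ranks of its blocks
\[
A^{\leq l}\to W^{>l}\qquad\text{and}\qquad A^{<l}\to W^{>l},
\]
and put $k_l=u_{l-1}-v_l$ and $g_l=u_l-v_l$. We have $\dim(U'\cap V_l)=\sigma_0+\dots+\sigma_l-u_l$. So the value $l$ occurs $\sigma_l-g_l+k_l$ times among the first $p$ letters of the final word, in agreement with \eqref{eq:cross}.

We reveal the ranks in the order $v_0,u_0,v_1,u_1,\dots$. Those up to $u_{l-1}$ are unchanged by the action of $GL(W^{\geq l})$. Conditionally on them, the image of $A^{<l}\to W^{\geq l}$ is therefore a uniformly random subspace of dimension $u_{l-1}$. It meets $W^l$ in dimension $k_l$ with probability
\[
t^{k_l(D_l-v_l)}\tb{\omega_l}{k_l}\tb{D_l}{v_l}\Big/\tb{D_{l-1}}{u_{l-1}}.
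\]
The restriction of $\varphi$ to $A^l$ is independent of all that has been revealed. Hence $g_l$ is distributed as the rank of a uniformly random $(D_l-v_l)\times\sigma_l$ matrix, and takes a given value with probability
\[
t^{(\sigma_l-g_l)(D_l-u_l)}\tb{\sigma_l}{g_l}\frac{(t)_{D_l-v_l}}{(t)_{D_l-u_l}}.
\]
The product of these two probabilities is the $l$th factor in \eqref{eq:cross} multiplied by $H_l/H_{l-1}$, where $H_l=(t)_{D_l}/(t)_{D_l-u_l}$. Since $u_l=0$ for $l=-1$ and for large $l$, these ratios telescope to $1$. Finally, every nonzero term of \eqref{eq:cross} has $u_l\leq\sum_{l'>l}k_{l'}\leq D_l$, so it does arise from a sequence of ranks.
\end{proof}

The coefficients in \eqref{eq:cross} do not depend on $\pi$. This is what allows the next step.

\subsection{Moving rows}

\begin{prop}\label{prop:move}
Let $|\rho|=r$ and $|\omega|=n-r$. Then
\[
(x_1-z)\cdots(x_r-z)\,F(\rho,\omega)=\sum\wt(\mathrm{row})\,F(\rho',\omega').
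\]
The sum is over rows of moving tiles with bottom $(\rho,\omega)$ whose side labels vanish at the left end and far to the right. The top of the row is $(\rho',\omega')$, and its $l$th tile has parameters $(a_l,z)$.
\end{prop}

\begin{proof}
Expand the product as $\sum_p(-z)^{r-p}e_p(x_1,\dots,x_r)$. Since $F(\rho,\omega)$ is symmetric in $x_1,\dots,x_r$, equations \eqref{eq:elementary} and \eqref{eq:split} turn the left-hand side into
\[
\sum_{\kappa+\pi=\rho}t^{\langle\kappa,\pi\rangle}\prod_l\tb{\rho_l}{\pi_l}(-z)^{\pi_l}\cdot S_{[1,r]}\bigl(x_1\cdots x_{|\kappa|}\,F(\kappa,\pi,\omega)\bigr).
\]
The monomial commutes with the three symmetrisers that define $F(\kappa,\pi,\omega)$. The last factor is thus $S_{[1,r]}S_{[r+1,n]}(x_1\cdots x_{|\kappa|}E_\gamma)$, for any $\gamma$ of type $(\kappa,\pi,\omega)$. We evaluate it by Lemmas~\ref{lem:block} and~\ref{lem:cross}.

The factors $t^{\pm\langle\kappa,\pi\rangle}$ cancel. Since $\langle\kappa,\omega\rangle=\sum_l\kappa_lD_l$, the terms in the exponent of $t$ that involve the $D_l$ add up to
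\[
\sum_lD_l(k_l+\sigma_l-g_l-\kappa_l)=\sum_lD_l(d_{l-1}+u_{l-1}-d_l-u_l)=-\sum_l\omega_l(d_{l-1}+u_{l-1}).
\]
Every factor is now attached to a single column. The resulting polynomial is $F(\rho',\omega')$, where
\[
\rho'_l=\rho_l+d_{l-1}-d_l-g_l+k_l,\qquad \omega'_l=\omega_l-k_l+g_l .
\]

Fix the sequences $d,k,g$. Then $\rho'$ and $\omega'$ are fixed, and each $s_l$ ranges independently from $0$ to $\rho_l-d_l$, with $\pi_l=\rho_l-d_l-s_l$. Consider column $l$. Write $(d,u)$ for $(d_{l-1},u_{l-1})$ and $(d',u')$ for $(d_l,u_l)$, and drop the index from the other letters. The contribution of this column is
\[
t^{-\omega(d+u)-kv-(d-g)u'}\tb{\omega}{k}\frac{(t)_u}{(t)_v}\tb{\rho}{d'}\sum_s\tb{\rho-d'}{s}\tb{s+d}{g}t^{\binom s2-su'}a_l^s(-z)^{\rho-d'-s}.
\]
Recall that $u'=v+g$. By Lemma~\ref{lem:sum}, this is the sum of the weights \eqref{eq:movetile} over all $f,h$ with $f+h=g$.
\end{proof}

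\subsection{Final equation}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
Put $r_j=\lambda'_j$, so that $r_0=n$ and $r_{L+1}=0$. Define
\[
X_j=\prod_{j'\geq j}\ \prod_{i=1}^{r_{j'+1}}(x_i-b_{j'}).
\]
Then $X_0=(x|b)^\lambda$ and $X_L=1$. Since $P_\mu(x|a)$ is symmetric, \eqref{eq:defP} gives
\begin{equation}\label{eq:start}
P_\lambda(x|b)P_\mu(x|a)=\frac{[n]!}{\prod_l[m_l(\mu)]!}\ \prod_{j=0}^{L}\tb{r_j}{r_{j+1}}\cdot S\bigl(X_0\,F(m(\mu),0)\bigr).
\end{equation}

Suppose that $|\rho|=r_j$, and apply Lemma~\ref{lem:split} with $p=r_{j+1}$. The polynomial $X_j$ involves only $x_1,\dots,x_p$, so $SX_j=SX_jS_{[p+1,n]}$ as operators. We may therefore replace $F(\kappa,\pi,\omega)$ by $F(\kappa,\omega+\pi)$, and obtain
\[
\tb{r_j}{r_{j+1}}S\bigl(X_jF(\rho,\omega)\bigr)=\sum\wt(\rS_j)\,S\bigl(X_jF(\kappa,\omega+\pi)\bigr).
\]
The sum is over splitting rows with left label $r_j-r_{j+1}=m_j(\lambda)$. For $j<L$, Proposition~\ref{prop:move} with $z=b_j$ gives
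\[
S\bigl(X_jF(\kappa,\omega+\pi)\bigr)=\sum\wt(\rM_j)\,S\bigl(X_{j+1}F(\rho',\omega')\bigr).
\]

Using these two identities alternately in \eqref{eq:start} builds a puzzle row by row. After the row $\rS_L$ all particles are white, and we are left with
\[
S\,F(0,m(\nu))=\frac{\prod_l[m_l(\nu)]!}{[n]!}\,P_\nu(x|a).
\]
As $|m(\mu)|=|m(\nu)|$, the ratio of factorials is the prefactor in the theorem.
\end{proof}

\section{Nonzero puzzles}\label{sec:support}

\subsection{At \texorpdfstring{$b=a$}{b=a}}
Call a puzzle \emph{regular} if, for every $j$, the top of the row $\rM_j$ has no red particles in the columns $l\leq j$.

\begin{lemma}\label{lem:regular}
At $b=a$, a puzzle that is not regular has weight zero. In a regular puzzle, a tile in row $\rM_j$ and column $l$ can have $i>0$ only if $l>j$.
\end{lemma}

\begin{proof}
The second statement holds because $\rho'\geq i$ in every moving tile. For the first, take a puzzle of nonzero weight and argue by induction on $j$. Splitting rows create no red particles, so the bottom of $\rM_j$ has none in the columns $l<j$. The tiles in those columns then have $\rho'=0$ and vanishing side labels.

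The tile in column $j$ therefore has $d=u=0$, whence $v=0$ and $\rho'=i$. If $i>0$, its weight contains the factor $a_j-b_j=0$. So $\rho'=0$ in column $j$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
By Lemma~\ref{lem:regular}, only regular puzzles need be considered. The binomial and multinomial coefficients in \eqref{eq:splittile} and \eqref{eq:movetile} lie in $\mathbb Z_{\geq0}[t]$, and $(t)_u/(t)_v$ lies in $(1-t)^k\,\mathbb Z_{\geq0}[t]$. Apart from powers of $t$ and of the $a_l$, there remain the products
\begin{equation}\label{eq:idle}
\prod_{e=0}^{i-1}(t^{e-v}a_l-a_j),\qquad l>j,\quad i>0.
\end{equation}
Here $i\leq n$. Also $v$ is at most the number of white particles, so $v<n$. Hence $|e-v|<n$, which proves the first statement.

Under the numerical hypotheses, for $l>j$ we have either $t^{n-1}a_l\geq a_j$ or $a_l=a_j$. In the first case every factor of \eqref{eq:idle} is non-negative. In the second, the factors with $e<v$ are non-negative, and the product vanishes if $i>v$.
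\end{proof}

When $0<t<1$ and $0<a_j<t^{n-1}a_{j+1}$ for all $j$, every regular puzzle has strictly positive weight. Consequently,
\begin{equation}\label{eq:exists}
\cc^\nu_{\lambda,\mu}(a)\neq0\iff\text{there is a regular puzzle of type }(\lambda,\mu,\nu).
\end{equation}

\subsection{Adding a box}
Following the strategy of \cite{ARY} for factorial Schur polynomials, we show that nonvanishing persists as $\lambda$ grows inside $\nu$. We first describe which moving rows exist.

\begin{lemma}\label{lem:rows}
Let $\rho,\omega,\rho',\omega'$ be non-negative sequences with $|\rho|=|\rho'|$ and $|\omega|=|\omega'|$. Set
\[
d_l=\sum_{s\leq l}(\rho_s+\omega_s-\rho'_s-\omega'_s),\qquad u_l=\sum_{s>l}(\omega_s-\omega'_s).
\]
There is a moving row with bottom $(\rho,\omega)$ and top $(\rho',\omega')$ if and only if $0\leq d_l\leq\rho_l$ and $u_l\geq0$ for all $l$.
\end{lemma}

\begin{proof}
In any such row, the right label of the $l$th tile is $(d_l,u_l)$, so the conditions are necessary. Conversely, suppose that they hold.

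If $\omega'_l\geq\omega_l$, take $k=0$, and choose $f\leq d_{l-1}$ and $h\leq\rho_l-d_l$ with $f+h=\omega'_l-\omega_l$. This is possible because $d_{l-1}+\rho_l-d_l-(\omega'_l-\omega_l)=\rho'_l\geq0$. If $\omega'_l<\omega_l$, take $f=h=0$ and $k=\omega_l-\omega'_l$. Then $v=u_l\geq0$.
\end{proof}

\begin{lemma}\label{lem:addbox}
Let $\lambda^+\subseteq\nu$ be obtained by adding a box to $\lambda$. If $\cc^\nu_{\lambda,\mu}(a)\neq0$, then $\cc^\nu_{\lambda^+,\mu}(a)\neq0$.
\end{lemma}

\begin{proof}
Suppose that a part $j$ of $\lambda$ becomes $j+1$. Take a regular puzzle of type $(\lambda,\mu,\nu)$ with $L\geq j+1$. Let $(\rho,\omega)$ and $(\rho',\omega')$ be the bottom and top of its row $\rM_j$. Since $m_j(\lambda)\geq1$, some particle turns white in $\rS_j$, say in column $l$. In particular $\omega_l\geq1$.

Only red particles change column, and above $\rM_j$ there are none in the columns $0,\dots,j$. So the top of $\rM_j$ already has $\nu'_{j+1}$ particles to the right of column $j$. Only $\lambda'_{j+1}$ of them are red, and $\nu'_{j+1}>\lambda'_{j+1}$ because $\lambda^+\subseteq\nu$. Hence the largest $p$ with $\omega'_p>0$ satisfies $p>j$.

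Let $\varepsilon_l$ denote the $l$th unit sequence. We claim that there is a moving row with
\[
\text{bottom }(\rho+\varepsilon_l,\ \omega-\varepsilon_l)\qquad\text{and top }(\rho'+\varepsilon_p,\ \omega'-\varepsilon_p).
\]
In Lemma~\ref{lem:rows}, the numbers $d_s$ are unchanged and $\rho$ has not decreased. The number $u_s$ decreases only when $p\leq s<l$, and then by $1$. For such $s$, the choice of $p$ gives $u_s=\sum_{s'>s}\omega_{s'}\geq\omega_l\geq1$. This proves the claim.

Use this row in place of $\rM_j$. Turn one particle fewer white in column $l$ of $\rS_j$, and one more in column $p$ of $\rS_{j+1}$. The result is a puzzle of type $(\lambda^+,\mu,\nu)$, and it is regular because $p>j$. We conclude by \eqref{eq:exists}.
\end{proof}

\subsection{The vanishing criterion}

\begin{lemma}\label{lem:change}
For arbitrary $a$ and $b$, the polynomial $P_\lambda(x|b)$ is a linear combination of the $P_\nu(x|a)$ with $\nu\subseteq\lambda$.
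\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:rule} with $\mu=(0^n)$, so that all particles start in column $0$. For $l\geq1$, exactly $\nu'_l$ particles step from column $l-1$ to column $l$. A particle takes at most one step in each moving row, so none of these steps occurs below $\rM_{l-1}$. At the bottom of that row there are at most $\lambda'_l$ red particles to the left of column $l$. This number never increases, and each of the steps lowers it by one. Hence $\nu'_l\leq\lambda'_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horn}]
Let $f^\kappa_{\alpha,\beta}(t)$ denote the structure constants of the Hall--Littlewood polynomials. By the theorems of Hall, Green and Klein (see \cite[II.4 and III.3]{Mac} and \cite{Kl}), the following are equivalent: $f^\kappa_{\alpha,\beta}(t)\neq0$; $c^\kappa_{\alpha,\beta}\neq0$; an abelian $p$-group of type $\kappa$ has a subgroup of type $\alpha$ with quotient of type $\beta$.

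Assume (i). In a puzzle, particles move only to the right, so $\mu\subseteq\nu$. The product is commutative, so $\lambda\subseteq\nu$ as well. Now use Lemma~\ref{lem:change} to expand $P_\lambda(x|a)$ and $P_\mu(x|a)$ in Hall--Littlewood polynomials, multiply, and use the lemma again to return to the factorial basis. We find partitions $\alpha\subseteq\lambda$, $\beta\subseteq\mu$ and $\kappa\supseteq\nu$ with $f^\kappa_{\alpha,\beta}(t)\neq0$.

Take a group $G$ of type $\kappa$, a subgroup $H$ of type $\alpha$ with quotient of type $\beta$, and any subgroup $G'$ of type $\nu$. The type of $G'\cap H$ is contained in $\alpha$. The quotient $G'/(G'\cap H)$ embeds in $G/H$, so its type is contained in $\beta$. This gives (ii).

Assume (ii). Then $|\nu|=|\alpha|+|\beta|$, and comparing components of top degree gives $\cc^\nu_{\alpha,\beta}(a)=f^\nu_{\alpha,\beta}(t)\neq0$. By Lemma~\ref{lem:addbox}, we may enlarge $\alpha$ to $\lambda$ one box at a time. By commutativity, we may then enlarge $\beta$ to $\mu$ in the same way. This gives (i).

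Finally, Friedland \cite{Fr} and Fulton \cite{Fu} proved that Hermitian matrices with spectra $\lambda,\mu,\nu$ and $A+B-C$ positive semidefinite exist if and only if $c^\nu_{\alpha,\beta}\neq0$ for some $\alpha\subseteq\lambda$ and $\beta\subseteq\mu$. This is the equivalence of (ii) and (iii). Condition (iii) is invariant under dilation, and saturation follows.
\end{proof}

\appendix
\section{The summation at a single site}

\begin{lemma}\label{lem:sum}
For non-negative integers $N,d,g,v$,
\begin{multline*}
\sum_{s=0}^N\tb{N}{s}\tb{s+d}{g}t^{\binom s2-s(v+g)}y^s(-z)^{N-s}\\
=\sum_{h=0}^{N}\tb{N}{h}\tb{d}{g-h}t^{\binom h2-h(v+g)}\,y^h\prod_{e=0}^{N-h-1}(t^{e-v}y-z).
\end{multline*}
\end{lemma}

\begin{proof}
On the left, insert the $t$-Vandermonde identity
\[
\tb{s+d}{g}=\sum_ht^{(s-h)(g-h)}\tb{s}{h}\tb{d}{g-h},
\]
and put $s=h+j$. We have $\tb{N}{s}\tb{s}{h}=\tb{N}{h}\tb{N-h}{j}$, and the exponent of $t$ is
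\[
\binom s2-s(v+g)+j(g-h)=\binom h2-h(v+g)+\binom j2-jv .
\]
By the $t$-binomial theorem, the sum over $j$ is
\[
\sum_j\tb{N-h}{j}t^{\binom j2}(t^{-v}y)^j(-z)^{N-h-j}=\prod_{e=0}^{N-h-1}(t^{e-v}y-z).\qedhere
\]
\end{proof}

\end{document}
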